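\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\R{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\ini}{{\rm in}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Classical limit of the Coulomb TDSCF system]
{On the classical limit of a time-dependent self-consistent field system with Coulomb interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We pass to the classical limit in the nuclear equation of the time-dependent self-consistent field system, for a molecule with any number of electrons and nuclei and the exact Coulomb interaction. For square integrable data whose Wigner measure has full mass away from collisions, subsequences converge to solutions of the mixed quantum-classical system that Jin, Sparber and Zhou derived for smooth potentials. If the electronic datum lies in $H^{1/2}$, the limit is unique and the convergence is quantitative; for several nuclei this uses a moment condition on the classical energy. For data in $H^s$, $s>1/2$, and bounded classical energy we obtain the optimal rate $\sqrt\eps$. In particular, the Coulomb Ehrenfest equations have a unique global solution for $H^{1/2}$ data, and this solution describes the classical limit of wave packets. The exponent $1/2$ is sharp: for an electronic datum lying in every $H^s$ with $s<1/2$, a Gaussian coherent state has infinitely many classical limits, which cease at once to be point masses.
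\end{abstract}

\maketitle

\section{Introduction}

A fully quantum mechanical simulation is too expensive for all but the smallest molecules. In practice one often keeps a wave function for the electrons only, and lets the nuclei move classically in the mean field of the electrons. This is the {\it Ehrenfest method}, cf. \cite{BNS}. Its usual derivation has two steps. One first replaces the molecular wave function by a product $\psi(x,t)\varphi(y,t)$, which gives the {\it time-dependent self-consistent field} (TDSCF) equations. One then sends the semi-classical parameter $\eps$ of the nuclei to zero.

The second step was made rigorous by Jin, Sparber and Zhou \cite[Theorem 4.4]{JSZ}. For a potential in the Schwartz class and data of bounded energy, they obtained in the limit a Schr\"odinger equation coupled to a Liouville equation. Their proof is by compactness and gives no rate. For a related system describing Bose--Fermi mixtures, again with a regular potential, a rate was proved in \cite{CMP} by the transport method of \cite{GP}.

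The interaction in a molecule, however, is the Coulomb potential. Here the TDSCF system for two particles is known to be well-posed in $L^2$ \cite{CFL}. Hartree--Fock electrons coupled to classical point nuclei were treated for $H^2$ data in \cite{CL}, see also \cite{Ba}, and the coupling to a phase space density is studied in \cite{Ca,HX}. The classical limit of a {\it linear} Schr\"odinger equation with repulsive Coulomb singularities is the subject of \cite{AFG,AFFGP}. We know of no published derivation of the mixed quantum-classical system from the Coulomb TDSCF equations.

In this article we give such a derivation for arbitrary molecules, and we determine how much regularity it requires of the electronic datum $\psi_\ini$. Convergence of subsequences, as in \cite{JSZ}, needs no regularity and no energy bound (Theorem \ref{thm:L2}). For $\psi_\ini\in H^{1/2}$, which is half a derivative below the energy space, every limit measure is transported by a classical flow. We then obtain uniqueness and an error estimate for arbitrary pure nuclear states (Theorem \ref{thm:main}), and this justifies the Ehrenfest method (Corollary \ref{cor:ehr}). Below $H^{1/2}$ these conclusions are false, already for the hydrogen atom and a Gaussian nuclear state (Theorem \ref{thm:fail}).

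The electrons are handled by Strichartz estimates, following Yajima \cite{Ya} and \cite{CFL}. These estimates do not depend on the motion of the nuclei, and at regularity $H^{1/2}$ they make the electronic force log-Lipschitz. The nuclei are handled by an estimate of order $\sqrt\eps$ for Husimi functions. For smooth linear Hamiltonians, such an estimate for arbitrary states is due to Cotler and Hern\'andez \cite{CH}; our rough and singular potentials call for a different proof. The nuclear repulsion is controlled by counting close encounters.

The paper is arranged as follows. Section \ref{sec:sys} introduces the system and contains the estimates for the electrons. Section \ref{sec:wig} provides the phase space tools. In Section \ref{sec:lim} we pass to the limit and discuss the Ehrenfest method, and in Section \ref{sec:fail} we construct the counterexample.

\section{The Coulomb TDSCF system}\label{sec:sys}

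\subsection{Set-up and basic estimates}
Let $x\in\R^{3N}$ be the positions of $N$ electrons, and let $y\in\R^n$, $n=3M$, be those of $M$ nuclei with charges $Z_\alpha>0$. The potential is $V_1(x)+V_2(y)+W(x,y)$, where
\[
V_1=\sum_{i<j}\frac1{|x_i-x_j|},\qquad
V_2=\sum_{\alpha<\beta}\frac{Z_\alpha Z_\beta}{|y_\alpha-y_\beta|},\qquad
W=-\sum_{i,\alpha}\frac{Z_\alpha}{|x_i-y_\alpha|}.
\]
For a probability measure $\nu$ on $\R^n$ and a wave function $\psi$, put
\[
\Upsilon[\nu](x)=\int W(x,y)\,\nu(dy),\quad
\cV[\psi](y)=\int W(x,y)|\psi(x)|^2dx,\quad F[\psi]=-\nabla\cV[\psi].
\]
Thus $\cV[\psi](y)=-\sum_\alpha Z_\alpha(|\cdot|^{-1}*\rho)(y_\alpha)$, where $\rho=\sum_i\rho_i$ and $\rho_i$ is the $x_i$-marginal of $|\psi|^2$. We study
\begin{equation}\label{eq:TDSCF}
\left\{\begin{aligned}
i\partial_t\psi^\eps&=\Big(-\frac12\Delta_x+V_1+\Upsilon[|\varphi^\eps|^2]\Big)\psi^\eps,
&\psi^\eps(0)&=\psi_\ini,\\
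i\eps\partial_t\varphi^\eps&=\Big(-\frac{\eps^2}2\Delta_y+V_2+\cV[\psi^\eps]\Big)\varphi^\eps,
&\varphi^\eps(0)&=\varphi^\eps_\ini,
\end{aligned}\right.
\end{equation}
with $0<\eps\le1$ and both data normalized in $L^2$. This is the system of \cite{JSZ}, with the fixed electronic parameter $\delta$ set to $1$ and the purely time-dependent potentials gauged away. We work on an arbitrary fixed interval $[0,T]$. Constants may depend on $T$, $N$, $M$ and the charges, but never on $\eps$.

Let $\ell$ range over the maps $x\mapsto x_i$ and $x\mapsto(x_i-x_j)/\sqrt2$. We regard a function on $\R^{3N}$ as a function of $\ell(x)\in\R^3$ with values in $L^2(\ker\ell)$, and write $L^p_\ell$, $L^{p,q}_\ell$ for the corresponding Lebesgue and Lorentz spaces. Put
\[
S=C_tL^2\cap\bigcap_\ell L^2_tL^{6,2}_\ell,\qquad
S'=L^1_tL^2+\sum_\ell L^{8/5}_tL^{4/3}_\ell .
\]
On every time interval, with a uniform constant,
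\begin{equation}\label{eq:str}
\|u\|_S\le C\|u(0)\|_{L^2}+C\|(i\partial_t+\tfrac12\Delta)u\|_{S'}.
\end{equation}
Indeed, $e^{it\Delta/2}$ maps $L^2(\R^3)$ to $L^2_tL^{6,2}(\R^3)$ by \cite[Theorem 10.1]{KT}. The free evolution along $\ker\ell$ is unitary, so Minkowski's inequality in $L^{3,1}$ gives the homogeneous part of \eqref{eq:str}. Since $S\subset L^{8/3}_tL^4_\ell$ and $8/5<2$, the inhomogeneous part follows by duality and the Christ--Kiselev lemma \cite{CK}.

We split $|\cdot|^{-1}=k_1+k_2$ on $\R^3$, where $k_2$ is bounded with all its derivatives and $k_1$ has compact support. Then $k_1\in L^p$ for $p<3$ and $\nabla k_1\in L^p$ for $p<3/2$. By $P_j$, $j\ge0$, we denote the inhomogeneous Littlewood--Paley projections on $\R^3$.

\begin{lemma}\label{lem:lin}
Let $\nu(t)$ be a weakly continuous curve of probability measures on $\R^n$. For $u_0\in L^2$ and $f\in S'$, the problem
\[
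i\partial_tu=(-\tfrac12\Delta+V_1+\Upsilon[\nu])u+f,\qquad u(0)=u_0,
\]
has a unique solution in $S$. With $C$ independent of $\nu$,
\[
\|u\|_S\le C(\|u_0\|_{L^2}+\|f\|_{S'}),\qquad
\|\nabla u\|_S\le C(\|u_0\|_{H^1}+\|f\|_{S'}+\|\nabla f\|_{S'}).
\]
For $f=0$ we write $u=\cU_\nu u_0$. In this case the $L^2$ norm is conserved and, for $0<s<1$ and $P_j$ acting on the variable $x_i$,
\begin{equation}\label{eq:besov}
\sum_j4^{js}\|P_j\,\cU_\nu u_0\|^2_{L^2_tL^6_{x_i}}\le C_s\|u_0\|_{H^s}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=V_1+\Upsilon[\nu]$. Convolution with a probability measure does not increase $L^p$ norms. We have $k_1\in L^{12/7}$, $\nabla k_1\in L^{4/3}$ and $W^{1,6}(\R^3)\subset L^\infty$. On an interval of length $\tau\le1$, H\"older's inequality therefore gives
\begin{equation}\label{eq:small}
\|Uu\|_{S'}\le C\tau^{1/8}\|u\|_S,\qquad
\|(\nabla U)u\|_{S'}\le C\tau^{1/8}(\|u\|_S+\|\nabla u\|_S).
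\end{equation}
By \eqref{eq:str}, Duhamel's formula is a contraction for small $\tau$, and we iterate. The norm is conserved because $\frac d{dt}\|u\|_{L^2}^2=2\,{\rm Im}\langle u,Uu\rangle=0$, with the pairing of $S$ and $S'$.

Finally, let $u_0=\sum_ku_{0,k}$ be a Littlewood--Paley decomposition on $\R^{3N}$. The two bounds just proved give
\[
\|P_j\,\cU_\nu u_{0,k}\|_{L^2_tL^6_{x_i}}\le C\min(1,2^{k-j})\|u_{0,k}\|_{L^2},
\]
and \eqref{eq:besov} follows from Young's inequality for sequences.
\end{proof}

We metrize the weak convergence of probability measures by
\[
d(\mu,\mu')=\sup\Big\{\int a\,d(\mu-\mu')\ :\ |a|\le1,\ \Lip a\le1\Big\}.
\]

\begin{lemma}\label{lem:stab}
For $u,v\in S$ we have $F[u]\in L^1_tC_{\rm b}$ and
\begin{equation}\label{eq:force}
\|\cV[u]-\cV[v]\|_{L^1_tW^{1,\infty}}\le C(\|u\|_S+\|v\|_S)\|u-v\|_S .
\end{equation}
For two curves $\nu,\nu'$ as above,
\begin{equation}\label{eq:stab}
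\|(\cU_\nu-\cU_{\nu'})u_0\|_{S}\le C\|u_0\|_{H^{1/2}}\|d(\nu,\nu')\|_{L^8_t}.
\end{equation}
Both estimates hold on every subinterval $[0,t]$.
\end{lemma}

\begin{proof}
The right side of \eqref{eq:force} bounds the difference of the two densities in $L^1_t(L^1\cap L^{3,1})$. Since $|\cdot|^{-2}\in L^{3/2,\infty}$ and $|\cdot|^{-1}\le1+|\cdot|^{-2}$, this proves \eqref{eq:force}. The force is continuous because $C_c$ is dense in $L^{3,1}$.

Let $\nu_\alpha$ be the $y_\alpha$-marginal of $\nu$. Convolution with $k_1\in W^{1,10/7}$ maps $L^{10/3}$ to $W^{1,\infty}$. By duality,
\[
\|k_1*(\nu_\alpha-\nu'_\alpha)\|_{L^{10/7}}+\|k_2*(\nu_\alpha-\nu'_\alpha)\|_{L^\infty}\le Cd(\nu,\nu').
\]
Bernstein's inequality and \eqref{eq:besov} give $\|\cU_{\nu'}u_0\|_{L^2_tL^{20}_{x_i}}\le C\|u_0\|_{H^{1/2}}$. Since $\frac7{10}+\frac1{20}=\frac34$ and $\frac18+\frac12=\frac58$, the right side of \eqref{eq:stab} bounds $(\Upsilon[\nu]-\Upsilon[\nu'])\,\cU_{\nu'}u_0$ in $S'$. Now apply Lemma \ref{lem:lin}.
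\end{proof}

The exponent $1/2$ is decisive in the next lemma. Let $\cV_m$ be the part of $\cV[\psi]$ generated by $P_m\rho$, and let $\cV_{\le J}=\sum_{m\le J}\cV_m$.

\begin{lemma}\label{lem:loglip}
Let either $u_0\in H^{1/2}$ and $\theta>0$, or $u_0\in H^s$ with $s>1/2$ and $\theta=0$. Let $\psi=\cU_\nu u_0$. There are functions $g_0(t),g_1(t)\ge0$, with $\|g_0\|_{L^1}\le C(u_0,\theta)$ uniformly in $\nu$ and $\|g_1\|_{L^1}\le\theta$, such that for all $J\ge0$
\begin{equation}\label{eq:LJ}
\|\nabla^2\cV_{\le J}\|_{L^\infty}+2^J\sum_{m>J}2^m\|\cV_m\|_{L^\infty}\le L_J(t):=g_0(t)+Jg_1(t).
\end{equation}
In particular, $F[\psi](t)$ has the concave modulus of continuity
\begin{equation}\label{eq:omega}
\omega_t(\xi)=C_1\xi\big(g_0(t)+g_1(t)\log(2+1/\xi)\big),
\end{equation}
where $C_1$ depends only on $n$.
\end{lemma}

\begin{proof}
It suffices to treat one $\rho_i$. Put $c_j(t)=2^{j/2}\|P_j\psi\|_{L^6_{x_i}}$ and $\Sigma_k=\sum_{j\le k}c_j$. By Bernstein's inequality, $\|P_{\le k}\psi\|_{L^\infty_{x_i}}\le C\Sigma_k$. With the inner product taken in the other variables,
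\[
\rho_i=\sum_k{\rm Re}\,\langle P_k\psi,P_{\le k}\psi+P_{<k}\psi\rangle .
\]
The $k$-th term has frequencies at most $2^{k+2}$ and $L^6$ norm at most $C2^{-k/2}c_k\Sigma_k$. Hence $b_m=\|P_m\rho_i\|_{L^\infty}$ satisfies
\[
b_m\le C\sum_{k\ge m-3}2^{(m-k)/2}c_k\Sigma_k,\qquad
\sum_{m\le J}b_m\le C\sum_{k\ge J}2^{(J-k)/2}\Sigma_k^2 .
\]
Write $u_0=u'+u''$, with $u'\in H^s$ for some $s\in(\frac12,1)$ and with $u''$ small in $H^{1/2}$. If $\theta=0$, take $u''=0$. The corresponding sequences satisfy
\[
\Sigma_k^2\le2\|c'\|_{\ell^1}^2+2(k+1)\|c''\|_{\ell^2}^2 .
\]
By \eqref{eq:besov}, the time integrals of $\|c'\|_{\ell^1}^2$ and $\|c''\|^2_{\ell^2}$ are at most $C\|u'\|_{H^s}^2$ and $C\|u''\|^2_{H^{1/2}}$. So $\sum_{m\le J}b_m$ has a bound of the form $g_0+Jg_1$, and then so has $2^J\sum_{m>J}2^{-m}b_m$.

For $m\ge1$ we have $\|\nabla^2\cV_m\|_{L^\infty}+4^m\|\cV_m\|_{L^\infty}\le Cb_m$, while $\nabla^2\cV_0$ is bounded in terms of the mass. This proves \eqref{eq:LJ}. To get \eqref{eq:omega}, choose $2^{-J}$ comparable to $\min(1,\xi)$.
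\end{proof}

We shall use Osgood's lemma in the following form: if $0<\xi_0\le C$ and $\cN\ge0$ is bounded, then
\begin{equation}\label{eq:osgood}
\cN(t)\le\xi_0+\int_0^t\omega_\tau(\cN(\tau))\,d\tau
\quad\Longrightarrow\quad \cN\le C\xi_0^{\exp(-C_1\theta)} .
\end{equation}
To see this, call the right side of the hypothesis $\Xi$. It is bounded by Gronwall's lemma, and $u=\log(2+1/\Xi)$ satisfies $\dot u\ge-C_1(g_0+g_1u)$.

\subsection{Existence of solutions}
For $N=M=1$ the next result is essentially contained in \cite{CFL}.

\begin{proposition}\label{prop:exist}
For normalized data in $L^2$, the system \eqref{eq:TDSCF} has a unique solution $(\psi^\eps,\varphi^\eps)\in S\times C_tL^2$. Both $L^2$ norms are conserved.
\end{proposition}

\begin{proof}
Given a continuous curve $\varphi$ of unit vectors on $[0,\tau]$, put $\psi=\cU_{|\varphi|^2}\psi_\ini$. The operator $-\frac{\eps^2}2\Delta+V_2$ is self-adjoint and $\cV[\psi]\in L^1_tL^\infty$. So the second equation of \eqref{eq:TDSCF} defines a new curve $\tilde\varphi$ of unit vectors. For two curves, \eqref{eq:force} and the proof of \eqref{eq:small} give
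\[
\|\tilde\varphi_1-\tilde\varphi_2\|_{C_tL^2}\le\frac C\eps\|\psi_1-\psi_2\|_S
\le\frac{C\tau^{1/8}}\eps\big\||\varphi_1|^2-|\varphi_2|^2\big\|_{C_tL^1}.
\]
This is a contraction for some $\tau$ that is independent of the data, and we iterate.
\end{proof}

\section{Wigner measures and Husimi functions}\label{sec:wig}

The Wigner transform of a normalized $\varphi\in L^2(\R^n)$ is
\[
w^\eps[\varphi](y,\eta)=(2\pi)^{-n}\int\varphi(y-\tfrac\eps2z)\,\overline\varphi(y+\tfrac\eps2z)\,e^{iz\cdot\eta}dz .
\]
Its limits in $\mathcal S'$ as $\eps\to0$ are nonnegative measures, the Wigner measures \cite{LP}. For quantitative statements we use a nonnegative version of $w^\eps$. Fix a real, even, $L^2$-normalized $\chi\in C_c^\infty(\{|z|<1\})$, put $\chi_\eps=\eps^{-n/4}\chi(\cdot/\sqrt\eps)$, and define
\[
T_\chi\varphi(y,\eta)=(2\pi\eps)^{-n/2}\int\chi_\eps(z)e^{-i\eta\cdot z/\eps}\varphi(y+z)\,dz,
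\qquad h^\eps[\varphi]=|T_\chi\varphi|^2 .
\]
The {\it Husimi function} $h^\eps[\varphi]=w^\eps[\varphi]*w^\eps[\chi_\eps]$ is a probability density bounded by $(2\pi\eps)^{-n}$, and it has the same limits as $w^\eps[\varphi]$. Its $y$-marginal $|\varphi|^2*\chi_\eps^2$ has distance at most $\sqrt\eps$ from $|\varphi|^2$.

Let $D=-i\nabla$. The following estimates are of a type familiar from the theory of operator Lipschitz functions \cite{AP}.

\begin{lemma}\label{lem:comm}
Let $a,v$ be bounded functions on $\R^n$ with $\Lip a\le1$. If $\hat v$ is supported in $\{|k|\le\lambda\}$, then $\|[v,a(\eps D)]\|\le C\eps\lambda\|v\|_{L^\infty}$. In general,
\[
\|[v,a(\eps D)]\|\le C\eps\|v\|_{L^\infty}^{1/2}\|\nabla^2v\|_{L^\infty}^{1/2}.
\]
\end{lemma}

\begin{proof}
Divide frequency space into cubes of side $\lambda$. Multiplication by $v$ couples each cube to a bounded number of nearby cubes, and on their union $a(\eps\,\cdot)$ is constant up to $O(\eps\lambda)$. This gives the first bound. For the second, apply the first to the part of $v$ below frequency $\lambda=(\|\nabla^2v\|_{L^\infty}/\|v\|_{L^\infty})^{1/2}$ and to each dyadic block above it.
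\end{proof}

Put $r(y)=\min_{\alpha\ne\beta}|y_\alpha-y_\beta|$, with $r=\infty$ if $M=1$. The collision-free phase space is $\Omega=\{(y,\eta):r(y)>0\}$.

\begin{lemma}\label{lem:husimi}
Let $\varphi\in C_tL^2$ be a normalized solution of
\[
i\eps\partial_t\varphi=(-\tfrac{\eps^2}2\Delta+V_2+U+U')\varphi,
\]
with real $U\in L^1_tW^{2,\infty}$ and $U'\in L^1_tL^\infty$, and let $h=h^\eps[\varphi]$. Let $a\in C_tC^1(\R^{2n})$, with $\partial_ta\in L^1_tL^\infty$, be supported in a compact set on which $r\ge r_0\ge4\sqrt\eps$. Then, for almost every $t$,
\begin{multline*}
\Big|\frac d{dt}\int ah-\int\big(\partial_ta+\eta\cdot\nabla_ya-\nabla(V_2+U)\cdot\nabla_\eta a\big)h\Big|\\
\le C\sqrt\eps\,\big(1+r_0^{-3}+\|\nabla^2U\|_{L^\infty}\big)\|\nabla a\|_{L^\infty}
+\frac1\eps\sup_y\|[U',a(t,y,\eps D)]\| .
\end{multline*}
In the last term, $y$ is a parameter of the Fourier multiplier.
\end{lemma}

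\begin{proof}
The function $u=T_\chi\varphi$ is smooth in $(y,\eta)$ and absolutely continuous in $t$, so each term of the equation can be treated separately.

The map $T_\chi$ commutes with translations in $y$, and $\eps\nabla_yu=i\eta u-\sqrt\eps\,T_{\nabla\chi}\varphi$. Hence the kinetic term contributes
\[
-\diver_y(\eps\,{\rm Im}\,\bar u\nabla_yu)
=-\diver_y\big(\eta h-\sqrt\eps\,{\rm Im}(\bar u\,T_{\nabla\chi}\varphi)\big)
\]
to $\partial_th$. Here $\|\bar u\,T_{\nabla\chi}\varphi\|_{L^1}\le\|\nabla\chi\|_{L^2}$.

Put $f_y=\chi_\eps(\cdot-y)\varphi$, so that $\int\|f_y\|_{L^2}^2dy=1$. A potential $v$ contributes
\[
\frac i\eps\int\langle f_y,[v,a(t,y,\eps D)]f_y\rangle\,dy
\]
to $\frac d{dt}\int ah$. For $v=U'$ this gives the last term of the estimate. For $v=V_2+U$ we use that the integrand depends only on the values of $v$ in the ball $B(y,\sqrt\eps)$. We may thus replace $v$ by its first order Taylor polynomial at $y$, plus the remainder $v_y$ cut off smoothly to $B(y,2\sqrt\eps)$. The polynomial gives exactly $-\int\nabla v\cdot\nabla_\eta a\,h$. The remainder satisfies
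\[
\eps^{-1}\|v_y\|_{L^\infty}+\|\nabla^2v_y\|_{L^\infty}\le C(r_0^{-3}+\|\nabla^2U\|_{L^\infty}),
\]
and Lemma \ref{lem:comm} completes the proof.
\end{proof}

\section{The mixed quantum-classical limit}\label{sec:lim}

From now on $h^\eps(t)=h^\eps[\varphi^\eps(t)]$. The limiting system is
\begin{equation}\label{eq:mixed}
\left\{\begin{aligned}
&i\partial_t\psi=(-\tfrac12\Delta_x+V_1+\Upsilon[\nu])\psi,&\psi(0)&=\psi_\ini,\\
&\partial_t\mu+\diver_y(\eta\mu)+\diver_\eta\big((F[\psi]-\nabla V_2)\mu\big)=0,&\mu(0)&=\mu_\ini,
\end{aligned}\right.
\end{equation}
where $\nu$ is the $y$-marginal of $\mu$. A {\it solution} consists of a weakly continuous curve $\mu(t)$ of probability measures on $\Omega$ and of $\psi=\cU_\nu\psi_\ini\in S$, such that the second equation holds in $\mathcal D'((0,T)\times\Omega)$. We write
\[
e(y,\eta)=1+\tfrac12|\eta|^2+V_2(y),\qquad
\mathcal E^\eps=\|\psi^\eps-\psi\|_S+\sup_{0\le t\le T}d(h^\eps(t),\mu(t)).
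\]
We also fix a smooth $\zeta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$.

\subsection{Convergence for square integrable data}
The only hypothesis in the first result is that no mass is initially lost at infinity or placed on collisions. It holds, for instance, if the densities $|\varphi^\eps_\ini|^2$ are tight and the nuclear energies are bounded.

\begin{theorem}\label{thm:L2}
Let $\psi_\ini$ and $\varphi^\eps_\ini$ be normalized in $L^2$, and suppose that $w^\eps[\varphi^\eps_\ini]\to\mu_\ini$ with $\mu_\ini(\Omega)=1$. Then every sequence $\eps\to0$ has a subsequence along which $\mathcal E^\eps\to0$, for some solution $(\psi,\mu)$ of \eqref{eq:mixed}.
\end{theorem}

\begin{proof}
Given $\kappa\in(0,1)$, choose $\psi'\in H^1$ with $\|\psi'-\psi_\ini\|_{L^2}\le\kappa$. Put $\nu^\eps=|\varphi^\eps|^2$, $U=\cV[\cU_{\nu^\eps}\psi']$ and $U'=\cV[\psi^\eps]-U$. Lemma \ref{lem:loglip}, Hardy's inequality and \eqref{eq:force} give
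\[
\|U\|_{L^1_tW^{2,\infty}}+\|\nabla U\|_{L^\infty_tL^\infty}\le C_\kappa,\qquad
\|U'\|_{L^1_tW^{1,\infty}}\le C\kappa .
\]
In particular, the functions $t\mapsto\|F[\psi^\eps]\|_{L^\infty}$ are uniformly integrable.

Let $a\in C_c^\infty(\Omega)$. Schur's test gives $\|[U',a(y,\eps D)]\|\le C_a\eps\|\nabla U'\|_{L^\infty}$. We apply Lemma \ref{lem:husimi}, and let first $\eps$ and then $\kappa$ tend to zero. Uniformly in $t$, this yields
\begin{equation}\label{eq:weak}
\int ah^\eps(t)-\int ah^\eps(0)
-\int_0^t\!\!\int\big(\eta\cdot\nabla_ya+(F[\psi^\eps]-\nabla V_2)\cdot\nabla_\eta a\big)h^\eps\longrightarrow0 .
\end{equation}
By the Arzel\`a--Ascoli theorem, there are a subsequence and measures $\mu(t)$ on $\Omega$ such that $\int ah^\eps(t)\to\int a\,d\mu(t)$ uniformly in $t$, for every such $a$.

For $a_R=\zeta(e/R^2)\zeta(|y|/R^2)$, the bracket in \eqref{eq:weak} is at most $C(1+\|F[\psi^\eps]\|_{L^\infty})/R$ in modulus. Thus
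\[
\int a_R\,d\mu(t)\ge\int a_R\,d\mu_\ini-C/R,
\]
and the right side tends to $1$ as $R\to\infty$. So $\mu$ is a continuous curve of probability measures on $\Omega$, and $\sup_td(h^\eps,\mu)\to0$. Consequently $\sup_td(\nu^\eps,\nu)\to0$.

Put $\psi=\cU_\nu\psi_\ini$. Applying \eqref{eq:stab} to $\psi'$ gives $\limsup\|\psi^\eps-\psi\|_S\le C\kappa$ for every $\kappa$. Hence $\psi^\eps\to\psi$ in $S$ and $F[\psi^\eps]\to F[\psi]$ in $L^1_tC_{\rm b}$. We can now pass to the limit in \eqref{eq:weak}.
\end{proof}

\subsection{Uniqueness and rate of convergence}
Along a solution of
\begin{equation}\label{eq:newton}
\ddot y=-\nabla V_2(y)+f,\qquad\int|f|\,dt\le A,
\end{equation}
we have $|\frac d{dt}\sqrt{e(y,\dot y)}|\le|f|$. Hence $e$ changes at most by the factor $(1+A)^2$, and no collision occurs. A direct use of Gronwall's lemma gives a Lipschitz constant for the flow that is exponential in a power of $e$. The next two lemmas reduce this to a power. The convexity argument in the first one is in the spirit of Vaserstein \cite{Va}.

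\begin{lemma}\label{lem:enc}
For a solution of \eqref{eq:newton} on a compact interval $I$, the set $\{t:r(y(t))\le1\}$ can be covered by $C$ intervals of length one. Here $C$ depends only on $M$, the charges and $A$.
\end{lemma}

\begin{proof}
We use induction on $M$, the case $M=1$ being empty. All constants in this proof depend only on the stated quantities. Subtracting the centre of mass, we may assume that $\sum_\alpha y_\alpha=0$. With $v=\max_I\sqrt e\ge1$ we have $e\ge cv^2$ on $I$.

The function $Q=\sum_{\alpha<\beta}|y_\alpha-y_\beta|$ is convex. Since $u\mapsto u/|u|$ is a monotone map,
\[
(y_\alpha-y_\beta)\cdot(\nabla_\alpha Q-\nabla_\beta Q)\ge2|y_\alpha-y_\beta| .
\]
Thus $\ddot Q\ge\nabla Q\cdot\ddot y\ge cr^{-2}-C|f|$. As $|\dot Q|\le Cv$, we obtain
\begin{equation}\label{eq:mor}
\int_Ir^{-2}dt+\int_I|\ddot y|\,dt\le Cv .
\end{equation}
Let $v_0$ be a large constant. If $v\le v_0$, then $r\le2$ within time $c/v_0$ of any instant at which $r\le1$, and the claim follows from \eqref{eq:mor}.

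If $v>v_0$, cut $I$ into a bounded number of intervals $I'$ with $\int_{I'}|\ddot y|\le\kappa v$, where $\kappa$ is a small constant. Suppose first that $|\dot y|^2\le e$ throughout $I'$. Then $V_2\ge cv^2$ and $r\le Cv^{-2}$ there, so $|I'|\le Cv^{-3}$ by \eqref{eq:mor}.

Otherwise, at some time in $I'$ the set of velocities $\dot y_\alpha$ has diameter at least $cv$. Project this set on the direction $\omega$ of a diameter and take the largest gap. This splits the nuclei into two nonempty groups, with $(\dot y_\alpha-\dot y_\beta)\cdot\omega\ge cv/M$ for $\alpha$ in the first group and $\beta$ in the second. For small $\kappa$ and large $v_0$, these quantities stay above $1$ on all of $I'$. Hence $|y_\alpha-y_\beta|\ge|t-t_{\alpha\beta}|$ on $I'$ for suitable times $t_{\alpha\beta}$. Remove the intervals $|t-t_{\alpha\beta}|<2$. On each of the at most $M^2$ remaining intervals, the two groups are at distance greater than $1$, and the forces between them have bounded integral. The induction hypothesis applies to each group.
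\end{proof}

By a trajectory of a force $F(t,y)$ we mean a curve $z=(y,\dot y)$ in $\Omega$ with $\ddot y=-\nabla V_2(y)+F(t,y)$.

\begin{lemma}\label{lem:flow}
There is $K\ge1$, depending only on $M$ and the charges, with the following property. Let $F,F'$ have norm at most $A$ in $L^1_tC_{\rm b}$, and let $F(t)$ have a concave modulus of continuity $\omega_t$. Let $z,z'$ be trajectories of $F,F'$ with $e\le R$ at time $t_0$. Then $|z-z'|\le C_AR^K\cN$ on $[t_0,T]$, for a bounded function $\cN$ satisfying
\[
\cN(t)\le|z(t_0)-z'(t_0)|+\int_{t_0}^t\big(\omega_\tau(\cN)+\|F-F'\|_{L^\infty}\big)d\tau .
\]
\end{lemma}

\begin{proof}
The scaling $y\mapsto2^{2j/3}y(2^{-j}\,\cdot)$ preserves \eqref{eq:newton} and replaces $A$ by $2^{-j/3}A$. The latter is at most $1$ for $j\ge j_0(A)\ge0$. For such $j$, Lemma \ref{lem:enc} shows that the times at which $r\le2^{-2j/3}$ on one of the two trajectories are covered by $C_0$ intervals of length $2^{-j}$. Here $C_0$ depends only on $M$ and the charges.

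Let $E_j$ be the $2^{-j}$-neighbourhood of this set of times. The sets $E_j$ decrease with $j$. Each has measure at most $3C_02^{-j}$, and hence at most $2C_0$ components. Since $r\ge c_A/R$, they are empty for $j>C_A+\frac32\log_2R$. Define a step function $\lambda\ge1$ by
\[
\log_2\lambda=j_0+\sum_{j>j_0}\mathbf 1_{E_j}.
\]
Then $r^{-3}\le4\lambda^2$ on both trajectories. We also have
\[
|\nabla V_2(y)-\nabla V_2(y')|\le C(r(y)^{-3}+r(y')^{-3})|y-y'| .
\]
Between the jumps of $\lambda$, the function $\mathcal M=\lambda|y-y'|+|\dot y-\dot y'|$ therefore satisfies
\[
\dot{\mathcal M}\le C_2\lambda\mathcal M+\omega_t(\mathcal M)+\|F-F'\|_{L^\infty},
\]
with $C_2$ depending only on $M$ and the charges. By the properties of the sets $E_j$,
\[
B(t):=\log\lambda(t_0)+C_2\int_{t_0}^t\lambda+{\rm Var}_{[t_0,t]}\log\lambda\le K\log R+C_A .
\]
Put $\cN=\exp(-B)\mathcal M$. This function has no upward jumps, and concavity gives $\exp(-B)\,\omega_t(\mathcal M)\le\omega_t(\cN)$. The claim follows.
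\end{proof}

For the rest of this subsection let $\psi_\ini\in H^{1/2}$, and let $\theta<1/3$ be as in Lemma \ref{lem:loglip}. Constants may depend on both. If $M=1$, there is no repulsion, and {\it we replace $e$ by $1$} in this subsection; Lemma \ref{lem:flow} then holds with $\lambda=1$.

By Lemma \ref{lem:flow} and \eqref{eq:osgood}, the force $F[\psi]$ with $\psi=\cU_\nu\psi_\ini$ has a unique flow on $\Omega$. The forces $-\nabla\cV_{\le J}$ have flows that are smooth in $(y,\eta)$. By \eqref{eq:force}, all these forces are bounded in $L^1_tC_{\rm b}$ by one constant $A$.

\begin{proposition}\label{prop:transport}
Let $\mu_\ini$ be a probability measure on $\Omega$.

{\rm(i)} Every solution of \eqref{eq:mixed} satisfies $\mu(t)=(\Phi_{t,0})_\#\mu_\ini$, where $\Phi$ is the flow of $F[\psi]$.

{\rm(ii)} Suppose that $\sigma=\sqrt\eps+d(h^\eps(0),\mu_\ini)\le1$, and choose $J$ with $2^{-J}\le\sigma<2^{1-J}$. Let $\Phi^\eps$ be the flow of $-\nabla\cV_{\le J}$, formed from $\psi^\eps$. Then, for $R\ge1$,
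\[
\sup_td\big(h^\eps(t),(\Phi^\eps_{t,0})_\#\mu_\ini\big)\le CR^{K+4}\sigma^{1-3\theta}+2\mu_\ini(e>R).
\]
\end{proposition}

\begin{proof}
(i) Let $\Phi^J$ be the flow of $-\nabla\cV_{\le J}$, formed from $\psi$. For $a\in C_c^\infty(\Omega)$ put $b(\tau)=a\circ\Phi^J_{t,\tau}$. Lemma \ref{lem:flow}, with the modulus $L_J\xi$, gives $|\nabla b|\le C_a\exp\int L_J$. By mollification, $b$ is an admissible test function in \eqref{eq:mixed}. With \eqref{eq:LJ} we get
\[
\Big|\int a\,d\mu(t)-\int a\circ\Phi^J_{t,0}\,d\mu_\ini\Big|\le C_a2^{-J}\exp\Big(2\int_0^TL_J\Big)\le C_a2^{-J(1-3\theta)} .
\]
As $J\to\infty$, we have $\Phi^J\to\Phi$ pointwise, by Lemma \ref{lem:flow} and \eqref{eq:osgood}.

(ii) Let $a\in C_c^\infty(\R^{2n})$ with $|a|,|\nabla a|\le1$. Put $\zeta_R=\zeta\big(e/((1+A)^2R)\big)$ and $b(\tau)=(a\zeta_R)\circ\Phi^\eps_{t,\tau}$. On the support of $b$ we have $e\le CR$, and so $r\ge c/R$. We may assume that $c/R\ge4\sqrt\eps$, since otherwise the claim is trivial. From $|\nabla e|\le Ce^2$ and Lemma \ref{lem:flow},
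\[
|\nabla b|\le CR^{K+1}\exp\int_0^TL_J .
\]
Apply Lemma \ref{lem:husimi} to $b$, with $U=\cV_{\le J}$ and $U'=\sum_{m>J}\cV_m$. The transport term vanishes. By Lemma \ref{lem:comm} and \eqref{eq:LJ}, the error is at most $C\sigma(R^3+L_J)\|\nabla b\|_{L^\infty}$. Replacing $h^\eps(0)$ by $\mu_\ini$ costs at most $\sigma(1+\|\nabla b(0)\|_{L^\infty})$. Therefore
\[
\Big|\int a\zeta_R\,h^\eps(t)-\int(a\zeta_R)\circ\Phi^\eps_{t,0}\,d\mu_\ini\Big|\le CR^{K+4}\sigma^{1-3\theta}.
\]
By approximation this holds whenever $|a|\le1$ and $\Lip a\le1$. Now $\zeta_R\circ\Phi^\eps_{t,0}=1$ on $\{e\le R\}$. The choice $a=1$ thus bounds $\int(1-\zeta_R)h^\eps(t)$ by $CR^{K+4}\sigma^{1-3\theta}+\mu_\ini(e>R)$, and the cut-off can be removed.
\end{proof}

Combining these estimates gives our main result.

\begin{theorem}\label{thm:main}
Let $\psi_\ini\in H^s(\R^{3N})$, $s\ge1/2$, be normalized. Let $\mu_\ini$ be a probability measure on $\Omega$ with $e\in L^p(\mu_\ini)$ for some $p\in[K,\infty]$. If $M=1$, then $\mu_\ini$ is arbitrary and $p=\infty$.

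Then \eqref{eq:mixed} has exactly one solution. For every normalized $\varphi^\eps_\ini\in L^2$, the solution of \eqref{eq:TDSCF} satisfies
\begin{equation}\label{eq:rate}
\|\psi^\eps-\psi\|_S+\sup_{0\le t\le T}d(h^\eps(t),\mu(t))\le C\big(\sqrt\eps+d(h^\eps(0),\mu_\ini)\big)^\gamma
\end{equation}
for all $0<\gamma<\gamma_p$, where $\gamma_p=p/(p+K+4)$ and $\gamma_\infty=1$. If $s>1/2$ and $p=\infty$, then \eqref{eq:rate} holds with $\gamma=1$. The constant may depend on $\psi_\ini$, $p$, $\gamma$ and $\|e\|_{L^p(\mu_\ini)}$, but not on $\varphi^\eps_\ini$.
\end{theorem}

\begin{proof}
Every probability measure is the Wigner measure of some normalized family: use finite sums of coherent states and a diagonal argument. Hence Theorem \ref{thm:L2} gives existence. We prove \eqref{eq:rate} for an arbitrary solution $(\psi,\mu)$. Uniqueness then follows, because all solutions are limits of one and the same family.

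The left side of \eqref{eq:rate} is bounded, so we may assume that $\sigma\le1$. Let $3\theta<\gamma_p$ and put $\tilde\sigma=\sigma^{\gamma_p-3\theta}$. In Proposition \ref{prop:transport}(ii) choose $R=\sigma^{-1/(p+K+4)}$, or $R=\|e\|_{L^\infty(\mu_\ini)}$ if $p=\infty$. This gives
\[
d\big(h^\eps(t),(\Phi^\eps_{t,0})_\#\mu_\ini\big)\le C\tilde\sigma .
\]
For $z\in\Omega$, apply Lemma \ref{lem:flow} to $\Phi_{t,0}z$ and $\Phi^\eps_{t,0}z$, with $R=e(z)$ and with the modulus \eqref{eq:omega} of $F[\psi]$. Let $\cN_*(t)$ be the supremum of the resulting functions $\cN$ over all $z$ and all times up to $t$. It is finite by Gronwall's lemma. Since $\int e^Kd\mu_\ini<\infty$, Proposition \ref{prop:transport}(i) gives
\begin{equation}\label{eq:c1}
d(h^\eps(t),\mu(t))\le C\tilde\sigma+C\cN_*(t).
\end{equation}
The same bound holds for $d(|\varphi^\eps(t)|^2,\nu(t))$. By \eqref{eq:stab},
\begin{equation}\label{eq:c2}
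\|\psi^\eps-\psi\|_{S(0,t)}\le C\tilde\sigma+C\|\cN_*\|_{L^8(0,t)} .
\end{equation}
By \eqref{eq:force} and \eqref{eq:LJ}, the right side of \eqref{eq:c2} also bounds, up to a constant, the difference of the two forces in $L^1(0,t;L^\infty)$. Hence
\[
\cN_*(t)\le C\tilde\sigma+\int_0^t\omega_\tau(\cN_*)\,d\tau+C\|\cN_*\|_{L^8(0,t)} .
\]
As $\cN_*$ is nondecreasing, the last term is at most $\frac12\cN_*(t)+C\int_0^t\cN_*$. We absorb the first part on the left, and the second by enlarging $g_0$. Then \eqref{eq:osgood} yields $\cN_*\le C\tilde\sigma^{\exp(-2C_1\theta)}$. Insert this in \eqref{eq:c1} and \eqref{eq:c2}, and take $\theta$ small. If $s>1/2$, take $\theta=0$.
\end{proof}

\begin{remark}
For $M\ge2$ we have not optimized $K$, and we do not know whether $e\in L^1(\mu_\ini)$ suffices for uniqueness. Theorem \ref{thm:L2} and Proposition \ref{prop:transport} need no moments, and for point masses the condition is automatic.
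\end{remark}

\subsection{Connection to the Ehrenfest method}
Let $\mu_\ini$ be the point mass at $(y_0,\eta_0)\in\Omega$. If $\psi_\ini\in H^{1/2}$, then $\mu(t)$ remains a point mass by Proposition \ref{prop:transport}(i), and \eqref{eq:mixed} becomes
\begin{equation}\label{eq:ehr}
\left\{\begin{aligned}
&i\partial_t\psi=\big(-\tfrac12\Delta_x+V_1+W(x,y(t))\big)\psi,&&\psi(0)=\psi_\ini,\\
&\ddot y=-\nabla V_2(y)-\int\nabla_yW(x,y)|\psi|^2dx,&&y(0)=y_0,\ \dot y(0)=\eta_0 .
\end{aligned}\right.
\end{equation}
Conversely, every collision-free solution $(\psi,y)\in S\times W^{2,1}$ of \eqref{eq:ehr} defines a solution of \eqref{eq:mixed}. Consider the wave packets
\begin{equation}\label{eq:packet}
\varphi^\eps_\ini(y)=\eps^{-n/4}f\Big(\frac{y-y_0}{\sqrt\eps}\Big)\exp(i\eta_0\cdot y/\eps),\qquad f\in\mathcal S,\quad\|f\|_{L^2}=1 .
\end{equation}
By scaling, $d(h^\eps(0),\mu_\ini)\le C\sqrt\eps$. Theorem \ref{thm:main} with $p=\infty$ gives the following.

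\begin{corollary}\label{cor:ehr}
For $\psi_\ini\in H^s$, $s\ge1/2$, the Ehrenfest system \eqref{eq:ehr} has a unique solution on every interval $[0,T]$. For the data \eqref{eq:packet}, the error is $\mathcal E^\eps=O(\sqrt\eps)$ if $s>1/2$, and $O(\eps^{\gamma/2})$ for every $\gamma<1$ if $s=1/2$.
\end{corollary}

\begin{remark}
The rate $\sqrt\eps$ is optimal for each of the two terms in $\mathcal E^\eps$. Since $h^\eps\le(2\pi\eps)^{-n}$, its distance to any point mass is at least $c\sqrt\eps$.

For the electronic term take $N=M=Z_1=1$ and the ground state $\psi_\ini=\pi^{-1/2}\exp(-|x|)$. Let $(\psi_b,y_b)$ solve \eqref{eq:ehr} with the nucleus initially at rest at $(b,0,0)$, where $b\ge0$ is small. For $b=0$ the nucleus stays at the origin and $\psi_0=\exp(it/2)\psi_\ini$. Two applications of \eqref{eq:rate} give $\|\psi_b-\psi_0\|_S\le Cb$ and $|\dot y_b|\le Cb$. Test the equation for $v=\exp(-it/2)\psi_b-\psi_\ini$ with a nonzero function $0\le\phi\in C_c^\infty$, supported where the first coordinate exceeds $1$. The source $(|x|^{-1}-|x-y_b|^{-1})\psi_\ini$ contributes $-cb(1+O(t+b))$, and the other terms on the right are $O(\|v\|_{L^2})$. Integration over a short fixed time gives $\sup_t\|v\|_{L^2}\ge c'b$. Now centre a Gaussian packet at $b=\lambda\sqrt\eps$; it has the form \eqref{eq:packet} with $y_0=\eta_0=0$. Then $\|\psi^\eps-\psi_b\|_S\le C\sqrt\eps$ uniformly in $\lambda$. For large $\lambda$ and small $\eps$ it follows that $\sup_t\|\psi^\eps-\psi_0\|_{L^2}\ge\sqrt\eps$.
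\end{remark}

\section{Breakdown of the Ehrenfest limit below $H^{1/2}$}\label{sec:fail}

In this section $N=M=Z_1=T=1$. We build $\psi_\ini$ from spherical waves that focus at the origin at times accumulating at $0$. Each focus acts on the nucleus like a strong lens. Together these lenses magnify a nuclear wave packet from width $\sqrt\eps$ to a size independent of $\eps$.

\subsection{The electronic datum}
Put
\[
t_k=2^{-k},\quad r_k=4^{-k^2},\quad D_k=t_kr_k,\quad
\Gamma_k=\frac{D_{k-1}}{t_kD_k}=\frac{32^k}2,\quad I_k=[t_k,t_k+2r_k].
\]
With $\tau=t-t_k-r_k$, let
\[
G_k(x,t)=\pi^{-3/4}\Big(\frac{r_k}{r_k^2+i\tau}\Big)^{3/2}\exp\Big(-\frac{|x|^2}{2(r_k^2+i\tau)}\Big),
\qquad w_k(t)=\sqrt{r_k^2+\tau^2/r_k^2}.
\]
This is a normalized solution of the free Schr\"odinger equation, with density $\pi^{-3/2}w_k^{-3}\exp(-|x|^2/w_k^2)$. We shall use the bounds
\begin{equation}\label{eq:G}
\begin{gathered}
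|G_k|+r_k|\nabla G_k|\le Cw_k^{-3/2}\exp(-|x|^2/4w_k^2),\\
\int_0^1w_k^{-1}dt\le Ck^2r_k,\qquad\int_0^1w_k^{-p}dt\le C_pr_k^{2-p}\quad(p>1).
\end{gathered}
\end{equation}
Put $q_k(t)=\frac4{3\sqrt\pi}m_kw_k^{-3}$, where $m_k$ is fixed by $\int_{I_k}q_k=\Gamma_k$. Then $m_k$ is comparable to $\Gamma_kr_k$. By Newton's theorem,
\begin{equation}\label{eq:lens}
m_kF[G_k](y)=-q_k\,f(|y|/w_k)\,y,\qquad f(u)=\frac3{u^3}\int_0^uv^2\exp(-v^2)\,dv .
\end{equation}
Note that $0\le f\le1$, $1-f(u)\le u$ and $|m_k\diver F[G_k]|\le3q_k$.

For a large $k_0$, to be fixed below, let
\begin{equation}\label{eq:datum}
\psi_\ini=c_0\exp(-|x|^2)+\sum_{k\ge k_0}\sqrt{m_k}\,G_k(\cdot,0),
\end{equation}
where $c_0>0$ normalizes $\psi_\ini$. Since $\|G_k\|_{H^s}\le Cr_k^{-s}$ for $s\ge0$, this radial function belongs to $H^s$ for every $s<1/2$. All constants below are independent of $k_0$.

\begin{lemma}\label{lem:lens}
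For every curve $\nu$, the function $\psi=\cU_\nu\psi_\ini$ satisfies
\[
\cV[\psi]=\sum_{k\ge k_0}\mathbf 1_{I_k}m_k\cV[G_k]+\mathcal R,\qquad\|\mathcal R\|_{L^1_tW^{2,\infty}}\le C .
\]
\end{lemma}

\begin{proof}
Write $\psi=u+\sum_k\sqrt{m_k}\,G_k$. Then $u$ solves the equation of Lemma \ref{lem:lin} with a Gaussian datum and the source $\sum_k\sqrt{m_k}\,\Upsilon G_k$, where $\Upsilon=\Upsilon[\nu]$. By \eqref{eq:G}, scaling and Minkowski's inequality,
\[
\|\Upsilon G_k\|_{L^2}+r_k\|\Upsilon\nabla G_k\|_{L^2}\le Cw_k^{-1},\qquad
\|(\nabla\Upsilon)G_k\|_{L^{4/3}}\le Cw_k^{-5/4}.
\]
So $\Upsilon G_k$ and its gradient have norm at most $Ck^2$ in $S'$. Hence $\|u\|_S+\|\nabla u\|_S\le C$.

Put $\Pi(v)=\|v\|_{L^6}^{1/2}\|\nabla v\|_{L^6}^{1/2}$. Summing Bernstein's inequality over all dyadic frequencies gives
\[
\|v\|_{L^\infty}+\|\nabla^2(|\cdot|^{-1}*v)\|_{L^\infty}\le C\,\Pi(v).
\]
Moreover,
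\[
\Pi(\bar vv')^2\le\|v\|_{L^\infty}^2\Pi(v')^2+\|v'\|_{L^\infty}^2\Pi(v)^2\le C\,\Pi(v)^2\Pi(v')^2 .
\]
Now $\Pi(u)$ is bounded in $L^4_t$, and $\sqrt{m_k}\,\Pi(G_k)\le C\sqrt{\Gamma_k}/w_k$. We expand $|\psi|^2$ and estimate the contributions to $\|\nabla^2\mathcal R\|_{L^1_tL^\infty}$ by means of \eqref{eq:G}.
\begin{itemize}
\item The term $|u|^2$ contributes at most $C$.
\item The product of $u$ and the $k$-th wave contributes at most $C\sqrt{\Gamma_k}\,\|w_k^{-1}\|_{L^{4/3}_t}\le C\sqrt{\Gamma_kr_k}$.
\item For $k<l$ the two focal times are at least $2^{-k-1}$ apart, so the product of these waves contributes at most $C\sqrt{\Gamma_k\Gamma_l}\,2^kl^2r_kr_l$.
\item The square of the $k$-th wave contributes at most $C\Gamma_kr_k$ outside $I_k$.
\end{itemize}
These bounds are summable. Finally, $\mathcal R$ is bounded in $L^1_tL^\infty$ by \eqref{eq:force} and $|\cV[G_k]|\le C/w_k$.
\end{proof}

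\subsection{Spreading of a coherent state}
We now follow a Gaussian through the lenses.

\begin{theorem}\label{thm:fail}
Let $\psi_\ini\in\bigcap_{s<1/2}H^s(\R^3)$ be given by \eqref{eq:datum}, with $k_0$ large. Let
\[
\varphi^\eps_\ini(y)=(\pi\eps)^{-3/4}\exp(-|y|^2/2\eps),
\]
whose Wigner measure is the point mass at $(0,0)$. For every $\vartheta\in(0,1]$ there is a sequence $\eps\to0$ along which the solutions of \eqref{eq:TDSCF} converge to a solution of \eqref{eq:mixed} with radial $\nu(t)$ and
\begin{equation}\label{eq:spread}
\vartheta^2D_k^2\le\int|y|^2\,\nu(t_k,dy)\le C\vartheta^2D_k^2\qquad\text{for all }k\ge k_0 .
\end{equation}
The constant is independent of $\vartheta$. In particular, these limits are not point masses at any of the times $t_k\to0$, and \eqref{eq:mixed} has infinitely many solutions with the same data. Thus Theorem \ref{thm:main} and Corollary \ref{cor:ehr} fail for every $s<1/2$.
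\end{theorem}

\begin{proof}
Take $\sqrt\eps=\vartheta D_j$ with $j\to\infty$. By uniqueness, $\psi^\eps$ and $\varphi^\eps$ are radial.

{\it Step 1: the lenses with $k>j$ are negligible.}
Delete the terms $k>j$ from the sum in Lemma \ref{lem:lens}, applied to $\psi^\eps$. Let $\phi$ solve the resulting linear equation for the nucleus, with datum $\varphi^\eps_\ini$. Duhamel's formula gives
\begin{equation}\label{eq:early}
\|\varphi^\eps-\phi\|_{C_tL^2}\le\frac C\eps\sum_{k>j}m_kk^2r_k\le C\vartheta^{-2}j^22^{-j}\longrightarrow0 .
\end{equation}
The potential for $\phi$ lies in $L^1_tW^{2,\infty}$, so the conditions $\phi\in H^2$ and $|y|^2\phi\in L^2$ are propagated. Let $\tilde F$ be its force, and put
\[
q=\sum_{k=k_0}^j\mathbf 1_{I_k}q_k,\qquad g=\|\nabla^2\mathcal R\|_{L^\infty},\qquad b=q+g .
\]
We have $\int g\le C$, and $\nabla\mathcal R(t,0)=0$ by symmetry. By \eqref{eq:lens},
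\begin{equation}\label{eq:Ft}
|\tilde F|\le b|y|,\qquad|\diver\tilde F|\le3b,\qquad
|\tilde F+qy|\le g|y|+\frac{q|y|^2}{r_k}\quad\text{on }[t_k,t_{k-1}].
\end{equation}

{\it Step 2: a scalar majorant.}
Let $\ddot X=bX$ with $X(0)=\dot X(0)=\sqrt\eps$, and put $X_k=X(t_k)$. Both $X$ and $\dot X$ are nondecreasing. On $[0,t_j]$ we have $b=g$, hence $\dot X\le C\sqrt\eps$. So $X_j=\vartheta D_j(1+O(2^{-j}))$ and $t_j\dot X(t_j)\le4X_j$.

Suppose that $t_k\dot X(t_k)\le4X_k$ for some $k_0\le k\le j$. Since $r_k\Gamma_k=O(2^{-k})$, integration of the equation gives first $X=X_k(1+O(2^{-k}))$ on $I_k$. It then gives $\dot X=\Gamma_kX_k(1+O(2^{-k}))$ at the right end of $I_k$. The last relation persists up to $t_{k-1}$, because $b=g$ there and the interval has length at most $t_k$. Hence
\[
X_{k-1}=\frac{D_{k-1}}{D_k}X_k\big(1+O(2^{-k})\big),\qquad t_{k-1}\dot X(t_{k-1})\le4X_{k-1},
\]
provided that $k_0$ is large. By induction, for $k_0\le k\le j$,
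\begin{equation}\label{eq:X}
\begin{gathered}
X_{k-1}\le C\vartheta D_{k-1},\qquad t_k\dot X(t_k)\le C\vartheta D_k,\\
X\le C\vartheta D_k\quad\text{and}\quad\dot X\le C\Gamma_k\vartheta D_k\quad\text{on }I_k .
\end{gathered}
\end{equation}

{\it Step 3: fourth moments.}
Put $A=\||y|^2\phi\|_{L^2}$ and $B=\|\eps^2\Delta\phi\|_{L^2}$. Integration by parts gives $\||y|\,\eps\nabla\phi\|_{L^2}^2\le AB+3\eps^2$. Up to sign, the commutators of the Hamiltonian with $|y|^2$ and $\eps^2\Delta$, divided by $\eps$, are $2\eps\,y\cdot\nabla+3\eps$ and $2\eps\tilde F\cdot\nabla+\eps\diver\tilde F$. By Duhamel's formula and \eqref{eq:Ft}, the inequalities
\[
\dot A\le2\sqrt{AB}+7\eps,\qquad\dot B\le b\,(2\sqrt{AB}+7\eps)
\]
hold in integrated form, and $A(0)=B(0)=\frac{\sqrt{15}}2\eps<3\eps$.

Let $\Theta=10-7\eps/(X\dot X)$. Then $3\le\Theta\le10$ and $\dot\Theta=7\eps(X^{-2}+b\dot X^{-2})$. The pair $(\Theta X^2,\Theta\dot X^2)$ therefore satisfies the reverse inequalities, with initial value $(3\eps,3\eps)$. By comparison,
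\begin{equation}\label{eq:AB}
A\le10X^2,\qquad B\le10\dot X^2 .
\end{equation}

{\it Step 4: the lower bound.}
Let $\mathcal W(t)$ be the unitary propagator of the equation for $\phi$, and put $Y(t)=\mathcal W(t)^*(y\phi(t))\in L^2(\R^3)^3$. Then
\[
\dot Y=\mathcal W^*(-i\eps\nabla\phi),\qquad\ddot Y=\mathcal W^*(\tilde F\phi).
\]
By \eqref{eq:AB}, $\|Y\|\le\sqrt{10}\,X$ and $\|\dot Y\|\le\sqrt{10}\,\dot X$. Since $\Gamma_kD_k^2/r_k=D_{k-1}$, the estimates \eqref{eq:Ft}--\eqref{eq:AB} give
\[
\int_{t_k}^{t_{k-1}}\|\ddot Y+qY\|\,dt\le C\vartheta D_{k-1}.
\]
On $I_k$ they also give
\[
\|(t_{k-1}-t)Y(t)-t_kY(t_k)\|\le Cr_k\Gamma_k\vartheta D_k .
\]
Insert these bounds in Taylor's formula
\[
Y(t_{k-1})=Y(t_k)+t_k\dot Y(t_k)+\int_{t_k}^{t_{k-1}}(t_{k-1}-t)\ddot Y\,dt .
\]
The first two terms on the right are $O(\vartheta D_k)$, and we obtain
\[
Y(t_{k-1})=-t_k\Gamma_kY(t_k)+O(2^{-k}\vartheta D_{k-1}),
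\]
that is,
\[
\Big\|\frac{Y(t_{k-1})}{\vartheta D_{k-1}}+\frac{Y(t_k)}{\vartheta D_k}\Big\|\le C2^{-k}.
\]
Moreover $\|Y(t_j)\|=\vartheta D_j(\sqrt{3/2}+O(2^{-j}))$. For large $k_0$ it follows that
\[
\|y\phi(t_k)\|_{L^2}\ge\vartheta D_k,\qquad\||y|^2\phi(t_k)\|_{L^2}\le C\vartheta^2D_k^2\qquad(k_0\le k\le j).
\]

Theorem \ref{thm:L2} provides a convergent subsequence as $j\to\infty$. By \eqref{eq:early}, $|\phi(t_k)|^2$ converges weakly to $\nu(t_k)$ along it. The fourth moments are bounded, so the second moments converge, and \eqref{eq:spread} follows. A radial measure with positive second moment is not a point mass, and values of $\vartheta$ with a large ratio give different limits.
\end{proof}

\end{document}
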